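\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\Bigl\langle #1\Bigr\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A two-thirds law\\ for the optimal feeding of a squirmer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
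A squirmer is a sphere that drives a Stokes flow by moving its surface
tangentially. The optimal feeding problem asks how fast it can absorb a
diffusing nutrient when its power, measured by the square of the P\'eclet
number $\Pe$, is prescribed. The best strokes known so far have an uptake of
order $\Pe^{1/2}$. We prove that the optimal uptake has order $\Pe^{2/3}$,
with no logarithmic correction. This order is reached by steady strokes, by
axisymmetric time-periodic strokes, and even by reciprocal strokes, which
produce no net displacement. For strokes that are both steady and
axisymmetric, we prove that the optimal order is $\Pe^{1/2}$. In particular,
the conclusion drawn by Michelin and Lauga from numerical optimisation, that
the best swimmer is also the best feeder, fails at large $\Pe$ by a factor of
order $\Pe^{1/6}$. The proof superposes a random multiscale pattern on the best
swimming stroke, and uses a flat model to build a test function for the uptake.
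\end{abstract}

\noindent{\small{\it } \\
2020 {\it Mathematics Subject Classification.} 76Z10, 76D07 (primary), 35Q35,
76R05, 60J45 (secondary).\\
{\it Keywords and phrases.} Squirmer, optimal feeding, Sherwood number, Stokes
flow, advection--diffusion, capacity, random mixing.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We study the advection--diffusion problem
\begin{equation}\label{eq:AD}
 \partial_t c+u\cdot\nabla c=\Delta c \quad\text{in }\Omega,\qquad
 c=0\quad\text{on }S,\qquad c\to1\quad\text{at infinity},
\end{equation}
where $S$ is the unit sphere of $\R^3$ and $\Omega$ is its exterior. The
function $c$ is the concentration of a nutrient around an absorbing
micro-organism. The velocity $u$ is the Stokes flow that the organism creates by
a tangential motion of its surface, called a \emph{stroke}. This is the squirmer
of Lighthill and Blake~\cite{Lighthill,Blake}, a standard model for ciliated
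cells. The uptake of nutrient is measured by the Sherwood number $\Sh$, which
equals $1$ in a fluid at rest. The power spent on the stroke is measured by
$\Pe^2$, where $\Pe$ is the P\'eclet number.

How much a cell can gain by swimming or stirring, and at what cost, is a
question going back to Berg and Purcell~\cite{BP,Purcell}. For the squirmer, the
reference stroke is the \emph{treadmill}, whose surface velocity is proportional
to $\sin\theta\,e_\theta$. It is the fastest swimmer at given power. The boundary
layer analysis of Magar, Goto and Pedley~\cite{MGP} gives, in the normalisation
of~\cite{ML11},
\begin{equation}\label{eq:treadmill}
 \Sh\sim\sqrt{2\Pe/\pi}\qquad\text{as }\Pe\to\infty .
\end{equation}
Unsteady strokes of small amplitude were analysed in~\cite{MP}.

The \emph{optimal feeding problem}, which is to maximise $\Sh$ at given $\Pe$,
was posed by Michelin and Lauga. In~\cite{ML11} they optimised numerically over
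steady axisymmetric strokes, and found the treadmill to be optimal up to a
negligible correction. In~\cite{ML13} they allowed time-periodic axisymmetric
strokes, and concluded that the best steady swimmer is still the best feeder, for
all $\Pe$. Liu, Man, Costello and Kanso~\cite{LMCK} later observed that the
steady dipolar stroke, which does not swim, is competitive at large $\Pe$. Their
formal asymptotics give again the order $\Pe^{1/2}$, with a constant about three
percent larger. To our knowledge, no stroke with a larger exponent has been
found, and the order of the optimal uptake has not been determined in any of
these classes.

More is known when the velocity may be \emph{any} divergence-free field with
given dissipation. For transport between parallel walls there is an upper bound
of order $\Pe^{2/3}$. Tobasco and Doering~\cite{TD,DT} reached it up to a
logarithm with planar branching flows, and Kumar~\cite{Kumar} removed the
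logarithm in three dimensions. These flows consist of carefully arranged rolls
or pipes, maintained by forces acting inside the fluid. A squirmer has no such
forces. Its flow is real-analytic and determined by its boundary values, and a
surface pattern of wavelength $\ell$ is felt only up to a distance of order
$\ell$.

We show that this restriction costs only a constant factor. As
$\mathsf P\to\infty$, the supremum of $\Sh$ over strokes with
$\Pe\le\mathsf P$ has the following order:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & axisymmetric & general\\ \hline
 steady & $\mathsf P^{1/2}$ & $\mathsf P^{2/3}$\\
 time-periodic & $\mathsf P^{2/3}$ & $\mathsf P^{2/3}$
\end{tabular}
\end{center}
Each entry is both an upper and a lower bound. The exponent in
\eqref{eq:treadmill} is thus optimal in the class considered in~\cite{ML11},
but not in the class considered in~\cite{ML13}.

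Section~\ref{sec:results} contains the precise statements, followed by an
outline of the proofs. These occupy Sections~\ref{sec:test} to~\ref{sec:main},
except for two technical lemmas which are proved in the appendices.

\subsection*{Notations}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ for an absolute constant $C$,
and $A\asymp B$ if $A\lesssim B\lesssim A$. Points of $\R^3$ are denoted by
$X=(X_1,X_2,X_3)$, spherical coordinates by $(r,\theta,\varphi)$, and the
distance to the $X_3$-axis by $\varrho=r\sin\theta$. Brackets
$\langle\cdot\rangle$ denote the average over one period in time, and
$\T=\R/2\pi\mathbb Z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}\label{sec:results}

\subsection{Set-up}\label{ssec:setup}

We work in the frame of the body, in units where its radius, the diffusivity and
the viscosity are equal to $1$. A \emph{stroke} is a time-periodic tangent vector
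field on $S$, smooth in space and piecewise smooth in time. At each time, its
flow $u$ solves
\[
 \Delta u=\nabla p,\qquad \nabla\cdot u=0\qquad\text{in }\Omega,
\]
equals the stroke on $S$, and approaches a rigid velocity field at infinity. This
rigid field describes the swimming motion. It is fixed by requiring that the
force and the torque on $S$ vanish. With
$E(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$, we set, as in~\cite{ML11,ML13},
\begin{equation}\label{eq:Pe}
 \Pe^2=\frac1{12\pi}\av{\int_\Omega 2|E(u)|^2\dd X}.
\end{equation}

To give a meaning to the condition at infinity in~\eqref{eq:AD}, let $c_R$ be
the time-periodic solution in $\{1<r<R\}$ with $c_R=0$ on $S$ and $c_R=1$ on
$\{r=R\}$. It exists and is unique, because the period map is a strict
contraction in $L^2$. By the maximum principle, $c_R$ takes values in $[0,1]$ and
decreases with $R$. We define
\begin{equation}\label{eq:Sh}
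 c=\lim_{R\to\infty}c_R,\qquad \Sh=\frac1{4\pi}\av{\int_S\partial_rc}.
\end{equation}
Any periodic solution of~\eqref{eq:AD} that tends uniformly to $1$ at infinity
coincides with $c$, again by the maximum principle. If the stroke is steady or
axisymmetric, then so is $c$.

A stroke is \emph{reciprocal} if $u(-t)=-u(t)$ for almost all $t$. The second
half of each period then retraces the first half. Every material point of the
surface returns to its initial position, and so does the body.

\subsection{Steady axisymmetric strokes}\label{ssec:steady}

The treadmill of speed $U$ has the flow $Uv$, where
\begin{equation}\label{eq:v}
 v=-\nabla\Bigl[\Bigl(1+\frac1{2r^3}\Bigr)X_3\Bigr].
\end{equation}
Its surface velocity is $\frac32U\sin\theta\,e_\theta$, and $\Pe=U$. Our first
result says that no steady axisymmetric stroke, however many modes it contains,
does better by more than a constant factor.

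\begin{theorem}[Steady axisymmetric strokes]\label{thm:axi}
Every steady axisymmetric stroke satisfies
\[
 \Sh\lesssim 1+\Pe^{1/2}.
\]
The treadmill satisfies $\Sh\asymp\Pe^{1/2}$ for $\Pe\ge1$.
\end{theorem}

\subsection{Main result: the optimal uptake}

\begin{theorem}[Two-thirds law]\label{thm:main}
Every stroke satisfies
\begin{equation}\label{eq:upper}
 \Sh\lesssim1+\Pe^{2/3}.
\end{equation}
Conversely, for every $\mathsf P\ge1$, each of the following classes contains a
stroke with $\Pe\le\mathsf P$ and $\Sh\gtrsim\mathsf P^{2/3}$:
\begin{enumerate}
\item[(a)] steady strokes;
\item[(b)] axisymmetric strokes that are smooth and periodic in time;
\item[(c)] axisymmetric reciprocal strokes.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

The two theorems show that the best feeder outperforms the best swimmer by a
factor of order $\Pe^{1/6}$. By~(c), this remains true for strokes that are
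periodic in the Lagrangian sense of~\cite{ML13}, and no net locomotion is
needed.

The mechanism can be described informally as follows. In a time $1/U$, the
treadmill sweeps a layer of fluid along the body. Diffusion alone depletes this
layer to a depth $U^{-1/2}$. We add a pattern which depletes it to the larger
depth $h=U^{-1/3}$, giving an uptake $Uh=U^{2/3}$. The pattern is a sequence of
bands around the equator, each with a single wavelength, and these wavelengths
range from $h^2$ to $h$. Fine bands are numerous, and they account for most of
the power of the pattern. Coarse bands are rare, and they resupply the fine ones
with nutrient.

Our results concern orders of magnitude. We do not identify the optimal constants,
and those produced by the proof are poor. There is therefore no conflict with the
computations of~\cite{ML11,ML13,LMCK} at moderate $\Pe$. Note also that power is
the only constraint. Our strokes have wavelengths as small as $\Pe^{-2/3}$, and
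those in~(c) have long periods and large surface displacements. Bounds on these
quantities, such as real cilia impose, define a different problem.

\subsection{Outline of the proof}

The quantity $4\pi\Sh$ can be viewed as the capacity of the body for a
non-reversible diffusion. All our bounds come from inserting test functions into
one identity, stated in Section~\ref{sec:test}. It is an elementary relative of
the variational principles for non-symmetric operators used in~\cite{FP,LMS,DT}.
The upper bounds are proved in Section~\ref{sec:upper}.

The lower bounds require three steps. In Section~\ref{sec:flat} we study a flat
two-dimensional model, in which diffusion alternates with stirring pulses of
random scale and phase. Random phases are a classical device in the study of
mixing~\cite{Pierrehumbert}, and alternating advection with diffusion is one in
dynamo theory~\cite{CG}. After averaging, the different scales act like resistors
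in series. We choose their frequencies so that both the total resistance and the
total power are given by convergent sums. This is what avoids a logarithmic loss.

In Section~\ref{sec:stroke} we convert the time of the model into the position
along the treadmill flow, as is done in the herringbone
mixer~\cite{Stroock,KMS}, and correct the resulting field to an exact Stokes
flow. In Section~\ref{sec:main} we use the solution of the model as a test
function. The two velocity fields then only need to be close in $L^2$, and we
never have to compare their trajectories.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Test functions}\label{sec:test}

\subsection{The basic identity}

Fix a stroke and write $D=\partial_t+u\cdot\nabla$. A \emph{profile of cost $J$}
is a solution of $Dc=\Delta c$ with the period of the stroke, with values in
$[0,1]$ and vanishing on $S$, such that
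\[
 \av{\int_S\partial_rc}\le J,\qquad \av{\int_\Omega|\nabla c|^2}\le J,\qquad
 \bigl\langle\norm{1-c}_{L^6(\Omega)}^2\bigr\rangle<\infty .
\]
We also require it to be steady, or axisymmetric, if the stroke is. By parabolic
regularity, $\partial_tc$ and $\nabla^2c$ are locally in every $L^p$, $p<\infty$,
up to $S$. A \emph{test function} is a Lipschitz function
$\Theta:\overline\Omega\times\R\to[0,1]$ with the period of the stroke and with
bounded support in space.

\begin{lemma}\label{lem:identity}
The concentration~\eqref{eq:Sh} is a profile of cost $4\pi\Sh$, and satisfies
$\langle\norm{1-c}_{L^6}^2\rangle\lesssim\Sh$. For every profile and every test
function,
\begin{equation}\label{eq:identity}
 \av{\int_\Omega c\,D\Theta}
 =\av{\int_\Omega\nabla c\cdot\nabla\Theta}+\av{\int_S\Theta\,\partial_rc}.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the equation of $c_R$ by $1-c_R$ and integrate. Since $u$ is
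divergence-free and tangent to $S$, this gives
$\langle\int|\nabla c_R|^2\rangle=\langle\int_S\partial_rc_R\rangle$. The
right-hand side tends to $4\pi\Sh$ by local regularity. The first claim follows
by Sobolev's inequality and lower semicontinuity. For~\eqref{eq:identity}, use
$\langle\int D(c\Theta)\rangle=0$ and integrate $\Theta\Delta c$ by parts.
\end{proof}

We use~\eqref{eq:identity} in two ways. If $\Theta=1$ on $S$, Young's inequality
gives
\begin{equation}\label{eq:test_upper}
 \Sh\lesssim\av{\int_\Omega|D\Theta|}+\av{\int_\Omega|\nabla\Theta|^2}.
\end{equation}
In the other direction, since $\partial_rc\ge0$ on $S$, every profile of cost $J$
satisfies
\begin{equation}\label{eq:test_lower}
 \av{\int_\Omega c\,D\Theta}\le J+J^{1/2}\av{\int_\Omega|\nabla\Theta|^2}^{1/2}.
\end{equation}

\subsection{Coordinates adapted to the treadmill}\label{ssec:coord}

The stream function of $v$ is
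\[
 y=\tfrac12(1-r^{-3})\varrho^2 .
\]
It satisfies $v\cdot\nabla y=0$ and, in cylindrical coordinates,
\begin{equation}\label{eq:v3}
 -v_3=\varrho^{-1}\partial_\varrho y=1-r^{-3}+\tfrac32\varrho^2r^{-5}
 \in[0,\tfrac32].
\end{equation}
Every streamline off the axis crosses the plane $\{X_3=0\}$ exactly once. We
define the time of flight $\sigma$ by $v\cdot\nabla\sigma=1$ and $\sigma=0$ on
this plane. We put $\sigma=-\infty$ on the upstream half of the axis
($X_3\ge1$), and $\sigma=+\infty$ on the downstream half. Off the axis,
$(\sigma,y,\varphi)\in\R\times[0,\infty)\times\T$ are smooth coordinates on
$\overline\Omega$, and~\eqref{eq:v3} shows that
\[
 \dd X=\dd\sigma\dd y\dd\varphi .
\]
The set $\cB=\{|\sigma|\le1,\ y\le1\}$ is compact and contained in
$\{|X_3|\le\frac32,\ r<3\}$. On $\cB$, the change of coordinates and its inverse
have bounded derivatives.

The next lemma expresses that the thin tube $\{y<h\}$ carries fresh nutrient
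towards the body. It is proved in Appendix~\ref{app:tube}.

\begin{lemma}[Upstream test function]\label{lem:tube}
Let $0<h\le1$ and $F=Uh\ge1$. For $\Lambda\ge2$, there are Lipschitz functions
$\zeta_\Lambda:\overline\Omega\to[0,1]$, equal to $(1-y/h)_+$ on $\{X_3\le2\}$,
whose restrictions to $\{X_3\ge-2\}$ have bounded support, and such that
\begin{equation}\label{eq:tube1}
 \int_{\Omega\cap\{X_3>-2\}}|\nabla\zeta_\Lambda|^2\lesssim F+h^{-1}.
\end{equation}
Moreover, every profile $c$ of cost $J$, for any stroke, satisfies
\begin{equation}\label{eq:tube2}
 \liminf_{\Lambda\to\infty}\av{\int_\Omega c\,Uv\cdot\nabla\zeta_\Lambda}
 \ge\pi F-C\sqrt{JF}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:axi}]
Let $u=Uv$ with $U\ge1$, and $J=4\pi\Sh$. Take $h=U^{-1/2}$, so that $F=h^{-1}$,
and $\Theta=\min\{1,(1-\sigma)_+\}\zeta_\Lambda$. Then
$\int|\nabla\Theta|^2\lesssim F$. Since $c=0$ for $y=0$, the Cauchy--Schwarz and
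Poincar\'e inequalities give
\[
 U\int_{\{0<\sigma<1,\ y<h\}}c\lesssim Uh^{3/2}J^{1/2}=\sqrt{JF}.
\]
Hence~\eqref{eq:test_lower} and~\eqref{eq:tube2} yield
$\pi F\le J+C\sqrt{JF}$, that is, $J\gtrsim U^{1/2}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bounds}\label{sec:upper}

\subsection{General strokes}\label{ssec:general}

The bound~\eqref{eq:upper} follows from the argument known for parallel walls,
see~\cite{Seis,DT}. For $0<\delta\le1$, let $\Theta=(1-(r-1)/\delta)_+$. The
radial velocity vanishes on $S$, and $\partial_ru_r$ is a component of $E(u)$.
Therefore
\[
 \av{\int|D\Theta|}=\frac1\delta\av{\int_{r<1+\delta}|u_r|}
 \lesssim\av{\int_{r<1+\delta}|E(u)|}\lesssim\delta^{1/2}\Pe .
\]
By~\eqref{eq:test_upper}, $\Sh\lesssim\delta^{1/2}\Pe+\delta^{-1}$. The choice
$\delta=(1+\Pe)^{-2/3}$ proves~\eqref{eq:upper}.

\subsection{Steady axisymmetric strokes}

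We now prove the upper bound in Theorem~\ref{thm:axi}. By~\eqref{eq:upper} we may
assume $\Pe\ge1$. An azimuthal component of $u$ does not act on the axisymmetric
function $c$, and its strain is pointwise orthogonal to that of the meridional
part. We may thus discard it. The Stokes stream function of $u$ then has the
classical expansion \cite{Blake}, \cite[Section~II]{ML11}
\[
 \psi=\sum_{n\ge1}\alpha_n\psi_n(r)
 \bigl[\mathsf L_{n-1}-\mathsf L_{n+1}\bigr](\cos\theta),\qquad
 \psi_1=\frac{1-r^3}{3r},\quad \psi_n=\frac{r^{-n}-r^{2-n}}2\quad(n\ge2),
\]
where the $\mathsf L_n$ are the Legendre polynomials, and
$\Pe^2=\alpha_1^2+\sum_{n\ge2}\frac{(2n+1)^2}{3n(n+1)}\alpha_n^2$. In particular
$|\alpha_n|\le\Pe$. We have $u\cdot\nabla\psi=0$ and
$\nabla\psi=\pm(e_3\times X)\times u$, and $\psi=0$ on $S$.

As is usual for flows with a stream function~\cite{FP}, we take a test function
supported near $\{\psi=0\}$. The point is to cut it off at a radius where this
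set has a bounded number of branches. Let $k=\Pe^{1/2}$ and
\[
 m(r)=|\alpha_1|r^2+\sum_{n\ge2}|\alpha_n|r^{2-n}.
\]
Let $R$ be the first of the numbers $2,4,8,\dots$ for which
\begin{equation}\label{eq:stop}
 m(R)\le k\qquad\text{or}\qquad m(2R)\ge\tfrac14m(R).
\end{equation}
Since $m(2)\lesssim\Pe$, we have $m(\rho)\lesssim\Pe\,\rho^{-2}$ for dyadic
$\rho\le R$. Hence $R$ is finite, and $R\lesssim k^{1/2}$.

\begin{lemma}\label{lem:branches}
We have
\begin{equation}\label{eq:L1}
 \int_{1<r<4R}\bigl(|u|+r|\nabla u|\bigr)\dd X\lesssim\Pe ,
\end{equation}
and, for all $r\in[2R,4R]$,
\begin{equation}\label{eq:branches}
 \int_0^\pi\mathbf 1_{\{|\psi|\le k\}}|\partial_\theta\psi|\dd\theta\lesssim k .
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge2$, the $n$th mode contributes $O(n^C|\alpha_n|r^{-n})$ to
$|u|+r|\nabla u|$, and the first mode contributes $O(|\alpha_1|)$. Thus
$|u|+r|\nabla u|\lesssim m(\rho)\rho^{-2}$ on the shell $\{2\rho<r<4\rho\}$. For
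dyadic $\rho\le R$, this shell contributes $O(\Pe/\rho)$ to~\eqref{eq:L1}. Korn's
inequality on $\{1<r<8\}$, together with the bound just obtained on $\{4<r<8\}$,
gives $\norm u_{H^1(1<r<8)}\lesssim\Pe$. This proves~\eqref{eq:L1}.

Fix $r\in[2R,4R]$. The angular factor of the $n$th mode is a trigonometric
polynomial of degree $n+1$, bounded by $2$ on the real line. By Bernstein's
inequality, its derivative is at most $2(n+1)e^{(n+1)/2}$ on the strip
$|\im\theta|\le\frac12$. Since $e^{1/2}<2$, we get
\begin{equation}\label{eq:strip}
 |\partial_\theta\psi(r,\theta)|\lesssim m(R)\qquad\text{for }|\im\theta|\le\tfrac12 .
\end{equation}
If $m(R)\le k$, this gives~\eqref{eq:branches}.

Otherwise $m(2R)\ge m(R)/4$. The terms with $n\ge5$ contribute at most $m(R)/8$
to $m(2R)$, so $|\alpha_n\psi_n(r)|\gtrsim m(R)$ for some $n\le4$. The identity
$\mathsf L_{n+1}'-\mathsf L_{n-1}'=(2n+1)\mathsf L_n$ and orthogonality give
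\[
 \alpha_n\psi_n(r)=\frac12\int_0^\pi\partial_\theta\psi\;\mathsf L_n(\cos\theta)\dd\theta .
\]
Hence $\max_{\theta\in[0,\pi]}|\partial_\theta\psi|\gtrsim m(R)$. By
\eqref{eq:strip}, the functions $\partial_\theta\psi(r,\cdot)/m(R)$ that arise in
this way form a normal family on the strip, and no limit of them vanishes
identically. By Hurwitz's theorem, their number of zeros in $[0,\pi]$ is bounded
by an absolute constant. Each interval of monotonicity of $\psi(r,\cdot)$
contributes at most $2k$ to~\eqref{eq:branches}.
\end{proof}

Let $\eta(r)$ be $1$ for $r\le2R$, $0$ for $r\ge4R$, and affine in between. Set
$\Theta=\eta\,(1-|\psi|/k)_+$, which equals $1$ on $S$. Since
$|u_r|r^2\sin\theta=|\partial_\theta\psi|$, the bound~\eqref{eq:branches} gives
$\int|D\Theta|\lesssim k$. Next, let $\bar\psi$ be $\psi$ truncated to $[-k,k]$.
An integration by parts and~\eqref{eq:L1} give
\[
 \int\eta^2|\nabla\bar\psi|^2=-\int\bar\psi\;\nabla\cdot(\eta^2\nabla\psi)
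 \lesssim k\int_{1<r<4R}\bigl(|u|+r|\nabla u|\bigr)\lesssim k\,\Pe .
\]
Thus $\int|\nabla\Theta|^2\lesssim R+\Pe/k\lesssim k$. By~\eqref{eq:test_upper},
$\Sh\lesssim k$, and Theorem~\ref{thm:axi} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A flat model}\label{sec:flat}

In this section, $(x,y)$ ranges over $\Pi=\T\times(0,\infty)$. The operators
$\nabla$ and $\Delta$ act on these two variables, $\norm\cdot$ is the norm of
$L^2(\Pi)$, and $\{H,\xi\}=H_y\xi_x-H_x\xi_y$.

\subsection{Definition and statement}

Fix $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\int\beta=1$. Let $\eps>0$ be
a small absolute constant, to be chosen in Lemma~\ref{lem:pulse}. Let
$\omega:[0,\infty)\to\mathbb C$ be any continuous function with
\begin{equation}\label{eq:omega}
 \tfrac14\le\re\omega\le1,\qquad|\im\omega|\le\tfrac14 .
\end{equation}
Given an integer $L\ge2$, set $h=2^{-L}$, $\delta=h^2$ and $N=1/h$. For
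$0\le j\le L$, define a weight, a length, a duration and a speed by
\begin{equation}\label{eq:scales}
 w_j=\bigl(1+\min\{j,L-j\}\bigr)^2,\qquad \ell_j=2^j\delta,\qquad
 d_j=\frac{2^j\delta^2}{w_j^2},\qquad V_j=\frac{\ell_j}{d_j}=\frac{w_j^2}\delta .
\end{equation}
Note that $1/\ell_j$ is an integer, and that
\begin{equation}\label{eq:scales2}
 \delta\le\ell_j\le h,\qquad V_j\le L^4h^{-2},\qquad \sum_jw_j^{-1}\le4 .
\end{equation}

A \emph{schedule} is a sequence of types $j_n\in\{0,\dots,L\}$ and phases
$\vartheta_n\in\T$, for $0\le n<N$. Put $s_0=0$, $s_n'=s_n+\delta^2$ and
$s_{n+1}=s_n'+d_{j_n}$. We call $[s_n,s_n']$ the $n$th \emph{diffusion step} and
$[s_n',s_{n+1}]$ the $n$th \emph{pulse}. Define
\begin{gather}
 \kappa(s)=\sum_n\beta\Bigl(\frac{s-s_n}{\delta^2}\Bigr),\qquad
 A_n(s)=\eps V_{j_n}e^{i\vartheta_n}\beta\Bigl(\frac{s-s_n'}{d_{j_n}}\Bigr),\notag\\
 H(s,x,y)=\re\sum_n iA_n(s)\,y\,e^{(ix-\omega(s)y)/\ell_{j_n}}.\label{eq:H}
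\end{gather}
Let $\xi$ solve
\begin{equation}\label{eq:model}
 \partial_s\xi=\kappa\Delta\xi+\{H,\xi\},\qquad \xi|_{y=0}=1,\qquad
 \xi|_{s=0}=e^{-y/\delta},
\end{equation}
and write $\xi_n=\xi(s_n)$, $\xi_n'=\xi(s_n')$. During a diffusion step, the odd
extension of $1-\xi$ follows the heat flow on $\T\times\R$, for a total time
$\delta^2$. During a pulse, $\xi$ is composed with area-preserving
diffeomorphisms of $\overline\Pi$. In particular $0\le\xi\le1$, and $\xi$ and its
gradient decay exponentially in $y$.

\begin{prop}[Depletion of a layer]\label{prop:flat}
There are constants $C_*,\gamma_*>0$, independent of $L$ and $\omega$, such that
some schedule satisfies
\begin{gather}
 s_N+\delta^2\le C_*h^3,\qquad \sum_nw_{j_n}^2\le C_*N,\label{eq:F1}\\
 \int_0^{s_N}\Bigl(\norm{\nabla\xi}^2+\delta^2\norm{\kappa\Delta\xi}^2
   +\delta^4\norm{\partial_s(\kappa\xi_x)}^2\Bigr)\dd s
   +\delta^2\norm{\nabla\xi_N}^2\le C_*h,\label{eq:F2}\\
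 \int_\Pi\xi_N\ge\gamma_*h,\qquad\int_\Pi y\,\xi_N\le C_*h^2.\label{eq:F3}
\end{gather}
The function $\xi$ is Lipschitz in $(s,x,y)$.
\end{prop}

\subsection{A single pulse}

Consider a pulse of type $j$ and phase $0$. It replaces $\xi$ by $\xi\circ\phi$
for a diffeomorphism $\phi$, whose second component we denote by $Y(x,y)$.
Changing the phase conjugates $\phi$ by a translation in $x$. On functions of $y$
alone, the pulse with a uniformly distributed phase thus acts on average by the
Markov kernel
\[
 Kg(y)=\frac1{2\pi}\int_\T g\bigl(Y(x,y)\bigr)\dd x ,
\]
which preserves Lebesgue measure. We write $[g]_j$ for the mean of $g$ over
$[\ell_j,2\ell_j]$.

\begin{lemma}\label{lem:pulse}
If $\eps$ is fixed small enough, the diffeomorphisms generated during any pulse
are $2$-Lipschitz. Furthermore, for $j<L$ and bounded $g$,
\begin{equation}\label{eq:pulse}
 \int_0^\infty\bigl(K(g^2)-(Kg)^2\bigr)\dd y\gtrsim\ell_j\bigl([g]_{j+1}-[g]_j\bigr)^2 .
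\end{equation}
\end{lemma}

\begin{proof}
Rescale lengths by $\ell_j$ and time by $d_j$. By~\eqref{eq:omega}, the field
$(H_y,-H_x)$ and its gradient become $O(\eps)$, uniformly on $\Pi$. This gives
the Lipschitz bound, as well as
\[
 Y(x,y)=y+\eps\re\bigl(e^{ix}G(y)\bigr)+O(\eps^2),\qquad
 G(y)=y\int_0^1\beta(s)e^{-\omega y}\dd s .
\]
For $1\le y\le4$ we have $\re G(y)\ge e^{-4}\cos1$. For small fixed $\eps$, there
is therefore a constant $\eta\in(0,1)$ such that the range of $Y(\cdot,y)$
contains $[y-\eta,y+\eta]$. Since $Y(\cdot,y)$ is $2$-Lipschitz, $K(y,\cdot)$
dominates $1/(4\pi)$ times Lebesgue measure on this interval. Denoting the
rescaled left-hand side of~\eqref{eq:pulse} by $\mathcal V$, we obtain
\[
 \int_1^4\int_{y-\eta}^{y+\eta}|g(y')-Kg(y)|^2\dd y'\dd y\le4\pi\mathcal V .
\]
If $y',y''\in[1,4]$ and $|y'-y''|\le\eta$, the points $y\in[1,4]$ within distance
$\eta$ of both form a set of length at least $\eta$. Comparing $g(y')$ and
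$g(y'')$ with $Kg(y)$, we find that the integral of $|g(y')-g(y'')|^2$ over such
pairs is $O(\mathcal V)$. Now cut $[1,2]$ and $[2,4]$ into a bounded number of
equal intervals of length at most $\eta/2$. The means of $g$ over adjacent
intervals differ by $O(\mathcal V^{1/2})$, and~\eqref{eq:pulse} follows.
\end{proof}

\subsection{Bounds valid for every schedule}

Let $M=\int_\Pi\xi_N$. The mass $\int\xi$ is preserved by pulses. It does not
decrease in diffusion steps, because $\xi$ is maximal on the boundary. In
particular $M\ge2\pi\delta$.

\begin{lemma}\label{lem:det}
For every schedule, $\xi$ is Lipschitz, and
\begin{gather}
 \delta^2\sum_{n\le N}\norm{\nabla\xi_n}^2+\delta^2\sum_{n<N}\norm{\nabla\xi_n'}^2
 \lesssim M,\label{eq:D1}\\
 M^2\lesssim\int_\Pi y\,\xi_N\lesssim\sum_n\ell_{j_n}^2 .\label{eq:D2}
\end{gather}
During the $n$th pulse, $\norm{\nabla\xi}\le2\norm{\nabla\xi_n'}$. During the
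$n$th diffusion step,
\begin{equation}\label{eq:D3}
 \norm{\nabla\xi}+\delta\norm{\kappa\Delta\xi}+\delta^2\norm{\partial_s(\kappa\xi_x)}
 \lesssim\norm{\nabla\xi_n}.
\end{equation}
\end{lemma}

\begin{proof}
The bound during pulses follows from Lemma~\ref{lem:pulse}. In a diffusion step,
let $B(s)=\int_{s_n}^s\kappa$. The norm $\norm{\nabla\xi}$ is non-increasing, and
smoothing by the heat flow gives
$\norm{\Delta\xi}\lesssim B^{-1/2}\norm{\nabla\xi_n}$ and
$\norm{\Delta\xi_x}\lesssim B^{-1}\norm{\nabla\xi_n}$. Moreover
$\kappa^2=2\int_{s_n}^s\kappa\kappa'\lesssim B/\delta^2$. Since
$\partial_s(\kappa\xi_x)=\kappa'\xi_x+\kappa^2\Delta\xi_x$, we
get~\eqref{eq:D3}. The same estimates hold in $L^\infty$, and show that $\xi$ is
Lipschitz.

The quantity $Q=\int_\Pi\bigl(1-(1-\xi)^2\bigr)$ lies in $[0,2M]$ and is preserved
by pulses. In a diffusion step $\mathrm dQ/\mathrm dB=2\norm{\nabla\xi}^2$, so $Q$
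increases by at least $2\delta^2\norm{\nabla\xi_n'}^2$. Together with
$\norm{\nabla\xi_{n+1}}\le2\norm{\nabla\xi_n'}$ and
$\delta^2\norm{\nabla\xi_0}^2=\pi\delta$, this gives~\eqref{eq:D1}.

The moment $\int y\xi$ starts at $2\pi\delta^2$ and increases by $2\pi\delta^2$ in
each diffusion step. In a pulse its derivative is $\int\xi H_x$, so it changes by
at most $\iint|H_x|\lesssim\ell_{j_n}^2$. Finally, $0\le\xi\le1$ implies
$M^2\le4\pi\int y\xi_N$.
\end{proof}

\subsection{Random schedules}

Choose all types and phases independently. The phases are uniform, and the types
have the law
\[
 \mathbb P\{j_n=j\}=p_j=\frac{w_j2^{-j}}{\sum_iw_i2^{-i}}\asymp w_j2^{-j}.
\]

\begin{lemma}\label{lem:mass}
We have $\E M\gtrsim h$.
\end{lemma}

\begin{proof}
Let $f_n$ and $f_n'$ be the conditional expectations of $1-\xi_n$ and $1-\xi_n'$
given the types. They depend only on $j_0,\dots,j_{n-1}$. The types determine the
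times $s_n$, and hence the kernel $K_n$ of each pulse. Since $\vartheta_n$ is
independent of the types and of the earlier phases, an induction shows the
following. The functions $f_n$ and $f_n'$ do not depend on $x$; $f_n'$ is
obtained from $f_n$ by the Dirichlet heat flow on $(0,\infty)$ for a time
$\delta^2$; and $f_{n+1}=K_nf_n'$.

Let $\bar Q(f)=\int_0^\infty(1-f^2)\dd y$. As in the previous proof, and because
$f_n'$ vanishes at $y=0$,
\[
 \bar Q(f_n')-\bar Q(f_n)\ge2\delta^2\int_0^\infty|\partial_yf_n'|^2\dd y
 \ge\delta\,[f_n']_0^2 .
\]
Since $K_n$ preserves Lebesgue measure, $\bar Q(f_{n+1})-\bar Q(f_n')$ is the
left-hand side of~\eqref{eq:pulse} with $g=f_n'$, and is always non-negative. We
average over $j_n$, which is independent of $f_n'$. Using
$p_j\ell_j\asymp\delta w_j$, we find
\begin{align*}
 \E\bigl[\bar Q(f_{n+1})-\bar Q(f_n)\bigr]
 &\gtrsim\delta\,\E\Bigl[[f_n']_0^2+\sum_{j<L}w_j\bigl([f_n']_{j+1}-[f_n']_j\bigr)^2\Bigr]\\
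 &\ge\frac\delta5\,\E\bigl[[f_n']_L^2\bigr].
\end{align*}
The last step is the Cauchy--Schwarz inequality, with $\sum w_j^{-1}\le4$.

If $\E M\ge\pi h$, there is nothing to prove. Otherwise, since $\ell_L=h$ and
$\int\xi_n'\le M$, we have $\E[f_n']_L\ge1-\E M/(2\pi h)\ge\frac12$ for all $n$.
Summing over $n$ then gives $\E M/\pi\ge\E\bar Q(f_N)\gtrsim N\delta=h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
By~\eqref{eq:scales},
\[
 \E\frac{d_{j_n}}{\delta^2}\lesssim\sum_j\frac1{w_j},\qquad
 \E w_{j_n}^2\lesssim\sum_jw_j^32^{-j},\qquad
 \E\frac{\ell_{j_n}^2}{h^3}\lesssim\sum_jw_j2^{j-L},
\]
and all three sums are bounded uniformly in $L$. Hence
\[
 W=\frac1N\sum_n\Bigl(\frac{d_{j_n}}{\delta^2}+w_{j_n}^2+\frac{\ell_{j_n}^2}{h^3}\Bigr)
\]
satisfies $\E W\lesssim1$. By~\eqref{eq:D2} we have $M^2\lesssim h^2W$, and so
$\E M^2\lesssim h^2$. Next, let
$W'=h^{-1}\sum_nd_{j_n}\norm{\nabla\xi_n'}^2$. Since $j_n$ is independent of
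$\xi_n'$, the bound~\eqref{eq:D1} gives $\E W'\lesssim\E M/h\lesssim1$.

By Lemma~\ref{lem:mass} and the Paley--Zygmund inequality, the event
$\{M\ge\gamma_*h\}$ has a probability bounded below, for a suitable constant
$\gamma_*>0$. By Markov's inequality, it contains a schedule with
$W+W'\lesssim1$. For this schedule $M\lesssim h$. The bounds~\eqref{eq:F1} follow
from the definition of $W$ and $N\delta^2=h^3$, and~\eqref{eq:F2}
and~\eqref{eq:F3} follow from Lemma~\ref{lem:det}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the stroke}\label{sec:stroke}

\subsection{Placing the model on the sphere}\label{ssec:place}

From now on $\nabla$ and $\Delta$ act again on $X$. We treat cases~(a) and~(b) of
Theorem~\ref{thm:main} together. With $\sigma$ and $y$ as in
Section~\ref{ssec:coord}, define $x\in\T$ and $\iota\in\{0,1\}$ by
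\[
 \text{(a)}\quad x=\varphi,\quad\iota=0;\qquad\qquad
 \text{(b)}\quad x=\sigma-Ut,\quad\iota=1 .
\]
Functions of $(\sigma,x,y)$ are the steady functions in case~(a), and the
axisymmetric functions of period $2\pi/U$ in case~(b). In both cases, such a
function $f$ satisfies
\begin{equation}\label{eq:transport}
 (\partial_t+Uv\cdot\nabla)f=Uf_\sigma,\qquad
 \av{\int f\dd X}=\int f\dd\sigma\dd x\dd y ,
\end{equation}
and, on $\cB$,
\begin{equation}\label{eq:grad}
 |f_y|+|f_x+\iota f_\sigma|\lesssim|\nabla f|\lesssim|f_\sigma|+|f_x|+|f_y| .
\end{equation}

On $S\cap\cB$, let $\mathbf n=X$ be the unit normal, and write
\[
 \nabla y=a\,\mathbf n,\qquad \nabla x=q\,\boldsymbol\tau+b\,\mathbf n,\qquad
 \hat\omega=\frac{q+ib}a ,
\]
where $\boldsymbol\tau$ is a unit tangent vector and $q>0$. The coefficients $a$,
$q$ and $b$ are smooth functions of $\sigma$ alone, independent of $U$. We have
$a=\frac32\sin^2\theta$, and $b=0$ on the equator. Furthermore $q=1/\sin\theta$
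in case~(a), and $q=2/(3\sin\theta)$ in case~(b). Thus $\hat\omega(0)$ equals
$\frac23$ or $\frac49$, and there is a constant $\sigma_0\in(0,1)$ such that
$\hat\omega$ satisfies~\eqref{eq:omega} for $|\sigma|\le\sigma_0$.

Let $L$ be large, and set
\begin{equation}\label{eq:U}
 U=\frac{\sigma_0}{C_*h^3}.
\end{equation}
Apply Proposition~\ref{prop:flat} with
$\omega(s)=\hat\omega(-\min\{Us,\sigma_0\})$. We regard $\xi$, $H$, $\kappa$ and
$A_n$ as functions of $\sigma=-Us$. By~\eqref{eq:F1}, the numbers
\[
 \sigma_1=-Us_N,\qquad\sigma_2=\sigma_1-U\delta^2
\]
lie in $[-\sigma_0,0]$, so that $\omega=\hat\omega(\sigma)$ on $[\sigma_2,0]$. The
pulses occupy disjoint intervals $I_n\subset[\sigma_1,0]$, of lengths
$|I_n|=Ud_{j_n}$.

\subsection{Stokes flows from harmonic functions}

Let $z=\frac12(r^2-1)$. For a function $g$ on $\Omega$, define
\begin{equation}\label{eq:cU}
 \cU[g]=\curl\curl(zgX)
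 =(2r^2-1)\nabla g-(X\cdot\nabla g)X+z\bigl((\nabla^2g)X-(\Delta g)X\bigr).
\end{equation}
This field is divergence-free and tangent to $S$. It is a Stokes flow when $g$ is
harmonic. The following lemma, proved in Appendix~\ref{app:stokes}, deals with
functions that are only approximately harmonic.

\begin{lemma}\label{lem:stokes}
Let $g^0\in C^\infty(\overline\Omega)$ be supported in $\{r<3\}$. Let $g$ be the
decaying harmonic extension of $g^0|_S$, with its components of degree $0$ and
$1$ removed. Then $\cU[g]$ is a Stokes flow that vanishes at infinity and exerts
no force and no torque on $S$. It satisfies
\[
 \norm{\cU[g]-\cU[g^0]}_{L^2(\Omega)}\lesssim\norm{z\Delta g^0}_{L^2(\Omega)},\qquad
 \norm{\nabla\cU[g]}_{L^2(\Omega)}\lesssim\norm{g^0}_{H^2(\Omega)} .
\]
\end{lemma}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$
and supported in $[0,1)$. With $k_n=1/\ell_{j_n}$ and $Z=ix-\hat\omega(\sigma)y$,
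we set
\begin{equation}\label{eq:flow}
 g^0=\chi(y)\re\sum_n\frac{A_n}{k_nq^2}\,e^{k_nZ},\qquad u^0=\cU[g^0],\qquad
 u=Uv+\cU[g],
\end{equation}
where $g$ is given at each time by Lemma~\ref{lem:stokes}. Then $u$ is the flow
of the stroke $u|_S$. This stroke is steady in case~(a). In case~(b) it is
axisymmetric, smooth, and has period $2\pi/U$.

\begin{prop}\label{prop:flow}
The flow~\eqref{eq:flow} satisfies $\Pe\lesssim h^{-3}$. The field $u^0$ is
supported in $\cB_1=\{\sigma_1\le\sigma\le0,\ y\le1\}$, and at all times
\begin{gather}
 \norm{u^0}_{L^2(\Omega)}\lesssim L^4h^{-3/2},\qquad
 \norm{u-Uv-u^0}_{L^2(\Omega)}\lesssim L^8h^{-1/2},\label{eq:S1}\\
 \norm{u^0\cdot\nabla x-H_y}_{L^2(\cB_1)}+\norm{u^0\cdot\nabla y+H_x}_{L^2(\cB_1)}
 \lesssim L^8h^{-1/2}.\label{eq:S2}
\end{gather}
\end{prop}

\begin{proof}
We first work on $\{\sigma\in I_n,\ y\le1\}$, and write $k=k_n$, $V=V_{j_n}$ and
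\[
 \rho=L^4h,\qquad \mathcal E=Ve^{-ky/8}.
\]
Since $|e^{kZ}|\le e^{-ky/4}$, powers of $ky$ multiplying $Ve^{kZ}$ can be
absorbed into $\mathcal E$. By~\eqref{eq:scales2} and~\eqref{eq:U}, we have
$1/k\le\rho$ and $1/(k|I_n|)=V/U\lesssim\rho$. Hence the $m$th derivatives of the
amplitude $\chi A_n/(kq^2)$ are $O\bigl((\rho k)^mV/k\bigr)$, for $m\le2$.

Evaluate $\mathbf n$ and $\boldsymbol\tau$ at the point of $S$ with the same
$\sigma$ and $\varphi$. By the choice of $\hat\omega$,
\[
 \nabla Z=\nu+O(y),\qquad\text{where }\nu=q(i\boldsymbol\tau-\mathbf n)
 \text{ satisfies }\nu\cdot\nu=0 .
\]
Also $X=\mathbf n+O(y)$, $y=az+O(y^2)$ and $y\le\rho\,ky$. The function
$G=\chi A_ne^{kZ}/(kq^2)$, whose real part is $g^0$, therefore satisfies
\begin{equation}\label{eq:G}
 \nabla G=k\nu G+O(\rho\mathcal E),\qquad
 \nabla^2G=k^2(\nu\otimes\nu)G+O(\rho k\mathcal E),\qquad
 \Delta G=O(\rho k\mathcal E).
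\end{equation}
The error terms keep the same form after multiplication by $ky$. Substitution
in~\eqref{eq:cU} gives
\[
 \cU[G]=\bigl(ikq\,\boldsymbol\tau-zk^2q\,\nu\bigr)G+O(\rho\mathcal E).
\]
In particular $|u^0|\lesssim\mathcal E$. Taking scalar products with $\nabla y$
and $\nabla x$, we obtain
\[
 \cU[G]\cdot\nabla y=k^2q^2yG+O(\rho\mathcal E),\qquad
 \cU[G]\cdot\nabla x=ikq^2(1-k\hat\omega y)G+O(\rho\mathcal E).
\]
Replacing $\chi$ by $1$ costs another $O(\rho\mathcal E)$, since $\chi=1$ for
$y\le\frac12$. By~\eqref{eq:H}, the real parts of the two leading terms are then
$-H_x$ and $H_y$.

It remains to integrate and to sum over $n$. By~\eqref{eq:scales2} and
\eqref{eq:F1},
\begin{align*}
 \sum_n\int(1+ky)^2\mathcal E^2&\lesssim\sum_n|I_n|V_{j_n}^2\ell_{j_n}\lesssim L^8h^{-3},\\
 \sum_n\int k^2\mathcal E^2&\lesssim\sum_n\frac{Ud_{j_n}V_{j_n}^2}{\ell_{j_n}}
 =\frac U\delta\sum_nw_{j_n}^2\lesssim h^{-6}.
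\end{align*}
The first line gives the bound on $u^0$, the bound~\eqref{eq:S2}, and
$\norm{z\Delta g^0}_{L^2}\lesssim L^8h^{-1/2}$. The second gives
$\norm{g^0}_{H^2}\lesssim h^{-3}$. Lemma~\ref{lem:stokes} yields the remaining
claims.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{sec:main}

Set $F=Uh\asymp h^{-2}$. In this section, $o(F)$ denotes a quantity bounded by
$F$ times a function of $L$ that tends to $0$ as $L\to\infty$.

\begin{prop}\label{prop:lower}
If $L$ is large enough, every profile of cost $J$ for the flow~\eqref{eq:flow}
satisfies $J\gtrsim F$.
\end{prop}

\subsection{The test function}

Let $h'=\max\{1,4C_*/\gamma_*\}\,h$ and $\zeta(y)=(1-y/h')_+$. By~\eqref{eq:F3},
the mass of $\xi_N$ in $\{y<h'/2\}$ is at least $\gamma_*h/2$. Since
$\zeta\ge\frac12$ there,
\begin{equation}\label{eq:overlap}
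 \int_\Pi\min\{\zeta,\xi_N\}\ge\frac{\gamma_*h}4,\qquad\text{while}\qquad
 \int_\Pi\zeta=\pi h' .
\end{equation}
Let $\zeta_\Lambda$ be given by Lemma~\ref{lem:tube} with $h'$ in place of $h$.
Let $\tilde\chi(y)=\chi(y/\sqrt h)$, which equals $1$ on the support of $\zeta$
for large $L$. Define
\[
 \Theta=\begin{cases}
 \zeta_\Lambda&\text{if }\sigma\le\sigma_2,\\[2pt]
 \zeta+\dfrac{\sigma-\sigma_2}{\sigma_1-\sigma_2}\,(\tilde\chi\xi_N-\zeta)
   &\text{if }\sigma_2\le\sigma\le\sigma_1,\\[8pt]
 \tilde\chi\,\xi&\text{if }\sigma_1\le\sigma\le0,\\[2pt]
 (1-\sigma)_+\,\tilde\chi\,\xi_0&\text{if }\sigma\ge0 .
 \end{cases}
\]
The pieces match, so $\Theta$ is a test function. We refer to the four regions in
this order.

\begin{lemma}\label{lem:energy}
Uniformly in $\Lambda$, we have $\langle\int|\nabla\Theta|^2\rangle\lesssim F$.
In the third region,
\begin{equation}\label{eq:third}
 \int(\Theta_x^2+\Theta_y^2)\dd\sigma\dd x\dd y\lesssim F,\qquad
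 \int\Theta_\sigma^2\dd\sigma\dd x\dd y\lesssim L^8 .
\end{equation}
\end{lemma}

\begin{proof}
The first region lies in $\{X_3>0\}$ and is covered by~\eqref{eq:tube1}. In the
others we use~\eqref{eq:grad}. The second region has length $U\delta^2\asymp h$.
There $\Theta_\sigma$ contributes $O(1/h)$, and the other derivatives contribute
$O\bigl(U\delta^2(\norm{\nabla\xi_N}^2+1/h)\bigr)=O(F)$ by~\eqref{eq:F2}. The
fourth region contributes $O(1/\delta)=O(F)$.

In the third region $|\mathrm d\sigma|=U\dd s$, so the first bound
in~\eqref{eq:third} follows from~\eqref{eq:F2}. Since
$|H_x|+|H_y|\lesssim L^4/\delta$, the equation~\eqref{eq:model}
and~\eqref{eq:F2} give
\[
 \int\Theta_\sigma^2\le\frac1U\int_0^{s_N}\norm{\partial_s\xi}^2\dd s
 \lesssim\frac{L^8h}{U\delta^2}\asymp L^8 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

We bound the left-hand side of~\eqref{eq:test_lower} from below. By
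\eqref{eq:S1} and Lemma~\ref{lem:energy}, replacing $u$ by $Uv+u^0$ changes it by
$O(L^8h^{-1/2}F^{1/2})=o(F)$. We thus consider
$D^0=\partial_t+(Uv+u^0)\cdot\nabla$, and estimate
$\langle\int cD^0\Theta\rangle$ region by region. Recall that $u^0$ vanishes
outside the third region, and that $0\le c\le1$.

\medskip\noindent\emph{First region.}
The function $v\cdot\nabla\zeta_\Lambda$ is supported in $\{X_3\ge2\}$, which is
part of this region. By~\eqref{eq:tube2}, the lower limit of the contribution as
$\Lambda\to\infty$ is at least $\pi Uh'-C\sqrt{JF}$.

\medskip\noindent\emph{Second region.}
Here $D^0\Theta=U(\tilde\chi\xi_N-\zeta)/(\sigma_1-\sigma_2)$, and
\[
 c\,(\tilde\chi\xi_N-\zeta)\ge-(\zeta-\tilde\chi\xi_N)_+=\min\{\zeta,\xi_N\}-\zeta .
\]
By~\eqref{eq:overlap}, the contribution is at least $\gamma_*F/4-\pi Uh'$.

\medskip\noindent\emph{Third region.}
By~\eqref{eq:transport} and the chain rule,
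\[
 D^0\Theta=U\Theta_\sigma+\{H,\Theta\}+(u^0\cdot\nabla\sigma)\Theta_\sigma
 +(u^0\cdot\nabla x-H_y)\Theta_x+(u^0\cdot\nabla y+H_x)\Theta_y .
\]
By Proposition~\ref{prop:flow} and~\eqref{eq:third}, each of the last three terms
has $L^1$ norm $O(L^8h^{-3/2})=o(F)$. Since $U\partial_\sigma=-\partial_s$, the
equation~\eqref{eq:model} gives
\[
 U\Theta_\sigma+\{H,\Theta\}=-\tilde\chi\,\kappa\,(\xi_{xx}+\xi_{yy})-\tilde\chi'\xi H_x .
\]
On the support of $\tilde\chi'$ we have $k_ny\ge\frac12h^{-1/2}$ for all $n$, so
the last term is smaller than any power of $h$. In the other term, we write
$\partial_x=(\partial_x+\iota\partial_\sigma)-\iota\partial_\sigma$ and integrate
by parts. There are no boundary terms, because $c=0$ for $y=0$ and $\kappa=0$
near $\sigma=\sigma_1$ and $\sigma=0$. The result is
\begin{align*}
 -\int c\,\tilde\chi\kappa(\xi_{xx}+\xi_{yy})
 ={}&\int\tilde\chi\kappa\bigl[c_y\xi_y+(c_x+\iota c_\sigma)\xi_x\bigr]\\
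 &+\int c\,\tilde\chi'\kappa\,\xi_y+\iota\int c\,\tilde\chi\,\partial_\sigma(\kappa\xi_x).
\end{align*}
By~\eqref{eq:grad} and~\eqref{eq:F2}, the first integral on the right is
$O(\sqrt{JF})$. The second is $O(h^{-1/4}F^{1/2})=o(F)$. By the Cauchy--Schwarz
inequality,~\eqref{eq:F1} and~\eqref{eq:F2}, the third is at most
\[
 \int_0^{s_N}\!\!\int_{\{y<\sqrt h\}}|\partial_s(\kappa\xi_x)|\dd x\dd y\dd s
 \lesssim\bigl(h^3h^{1/2}\bigr)^{1/2}\bigl(h\delta^{-4}\bigr)^{1/2}=h^{-7/4}=o(F)
\]
in absolute value.

\medskip\noindent\emph{Fourth region.}
The contribution is at least $-U\int_\Pi\xi_0=-2\pi U\delta=o(F)$.

\medskip
When the four contributions are added, the terms $\pi Uh'$ cancel. Letting
$\Lambda\to\infty$ in~\eqref{eq:test_lower} and using Lemma~\ref{lem:energy}, we
arrive at
\[
 \tfrac14\gamma_*F-o(F)\le J+C\sqrt{JF}.
\]
For large $L$, this implies $J\gtrsim F$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

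The upper bound was proved in Section~\ref{ssec:general}. For the lower bounds we
may assume that $\mathsf P$ is large, since the zero stroke belongs to all three
classes and has $\Sh=1$. By Proposition~\ref{prop:flow}, the
flow~\eqref{eq:flow} has $\Pe\le C8^L$. Take the largest $L$ such that
$C8^L\le\mathsf P$. Lemma~\ref{lem:identity} and Proposition~\ref{prop:lower} give
$\Sh\gtrsim4^L\gtrsim\mathsf P^{2/3}$. This proves~(a) and~(b).

For~(c), let $u$ be the flow of case~(b), with period $T=2\pi/U$. For an integer
$m\ge1$, let $u_m$ be the flow of period $2mT$ given by $u_m(t)=u(t)$ and
$u_m(-t)=-u(t)$ for $0<t<mT$. It comes from an axisymmetric reciprocal stroke
with the same P\'eclet number as $u$. Let $c^m$ and $\Sh_m$ be its concentration
and its Sherwood number. The $\Sh_m$ are bounded by~\eqref{eq:upper}, so we may
pass to a subsequence along which they converge to a limit $\Sh_\infty$. The
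functions
\[
 \hat c^{\,m}(t)=\frac1m\sum_{i=0}^{m-1}c^m(t+iT),\qquad 0\le t\le T,
\]
solve the advection--diffusion equation with drift $u$, and
$|\hat c^{\,m}(T)-\hat c^{\,m}(0)|\le1/m$. By convexity, their mean flux, their
mean Dirichlet integral and the mean of $\norm{1-\hat c^{\,m}}_{L^6}^2$ are at
most twice the corresponding quantities for $c^m$. Local parabolic estimates hold
for $c^m$ uniformly in $m$. A subsequence of $\hat c^{\,m}$ therefore converges
locally uniformly, together with its spatial gradient. By
Lemma~\ref{lem:identity} and Fatou's lemma, the limit is a profile of cost
$8\pi\Sh_\infty$ for $u$. Proposition~\ref{prop:lower} gives
$\Sh_\infty\gtrsim\mathsf P^{2/3}$, and hence $\Sh_m\gtrsim\mathsf P^{2/3}$ for
some $m$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{The upstream test function}\label{app:tube}

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
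We let the tube widen upstream, while keeping its weighted flux constant. Set
\[
 \lambda(X_3)=\Bigl(1+\frac{(X_3-2)_+}F\Bigr)^{-1},\qquad
 \zeta_\infty=\lambda\Bigl(1-\frac{\lambda y}h\Bigr)_+,\qquad
 \zeta_\Lambda=\eta(X_3)\,\zeta_\infty,
\]
where $\eta$ is $1$ for $X_3\le\Lambda$, $0$ for $X_3\ge2\Lambda$, and affine in
between. For $X_3>2$ we have $|\lambda'|=\lambda^2/F$. Moreover
$\int_2^\infty\lambda^2\dd X_3=F$ and $\iint\zeta_\infty\dd y\dd\varphi=\pi h$.

In $\{|X_3|\le2\}$, each level set of $y$ with $0<y\le1$ is a surface of
revolution. Its radius is bounded, and is monotone in $X_3$ on either side of the
equatorial plane. These surfaces thus have bounded area, and the coarea formula
gives $\int_{\{|X_3|\le2\}}|\nabla\zeta_\Lambda|^2\lesssim1/h$.

In $\{X_3>2\}$ we use the coordinates $(X_3,y,\varphi)$. By~\eqref{eq:v3}, we have
$|v_3|\asymp1$ and $|v_3|\dd X=\dd X_3\dd y\dd\varphi$ there. Also
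$|\nabla y|^2\lesssim y$ and $|\partial_yc|\lesssim y^{-1/2}|\nabla c|$. Since
$\zeta_\infty$ is supported in $\{y\le h/\lambda\}$,
\[
 \int_{\{X_3>2\}}|\nabla\zeta_\Lambda|^2\lesssim
 \int_2^\infty\Bigl(\lambda^2+\frac{h\lambda'^2}\lambda+h\lambda\,\eta'^2\Bigr)\dd X_3
 \lesssim F,
\]
which proves~\eqref{eq:tube1}.

At fixed $y$, we have $\partial_{X_3}\zeta_\infty=\partial_y\Gamma$ with
$\Gamma=\lambda'y(1-\lambda y/h)_+$. Since $v\cdot\nabla y=0$ and $v_3<0$, an
integration by parts in $y$ gives
\[
 \int_\Omega c\,v\cdot\nabla\zeta_\Lambda\dd X
 =\pi h+\int_{\{X_3>2\}}\bigl[\eta\,\Gamma\,\partial_yc-|\eta'|(1-c)\zeta_\infty\bigr]
 \dd X_3\dd y\dd\varphi .
\]
We multiply by $U$ and average in time. The term containing $\Gamma$ is
$O(\sqrt{JF})$ by the Cauchy--Schwarz inequality, because
\[
 U^2\int\frac{\Gamma^2}y\lesssim
 U^2\int_2^\infty\frac{\lambda^4}{F^2}\Bigl(\frac h\lambda\Bigr)^2\dd X_3=F .
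\]
For fixed $U$ and $h$, the $L^{6/5}$ norm of $\zeta_\infty$ on
$\{\Lambda<X_3<2\Lambda\}$ grows at most like $\Lambda^{2/3}$. Since
$|\eta'|=1/\Lambda$ there and $\langle\norm{1-c}_{L^6}\rangle<\infty$, H\"older's
inequality shows that the last term tends to $0$ as $\Lambda\to\infty$. This
proves~\eqref{eq:tube2}.
\end{proof}

\section{Correction to an exact Stokes flow}\label{app:stokes}

\begin{proof}[Proof of Lemma~\ref{lem:stokes}]
For any function $\Phi$,
\begin{equation}\label{eq:poloidal}
 \curl\curl(\Phi X)=\nabla(\Phi+X\cdot\nabla\Phi)-(\Delta\Phi)X ,
\end{equation}
and the Laplacian of this field is $\curl\curl((\Delta\Phi)X)$. Let $\Phi=zg$.
Since $g$ is harmonic, so is $\Delta\Phi=2X\cdot\nabla g+3g$. By
\eqref{eq:poloidal}, $\Delta\cU[g]$ is then a gradient, so $\cU[g]$ is a Stokes
flow. The force and the torque depend linearly on $g$, and equivariantly under
rotations. The spherical harmonics of degree $n\ge2$ form an irreducible
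representation of $SO(3)$ of dimension larger than $3$. Both vectors thus vanish.

Let $g^1$ be the full harmonic extension of $g^0|_S$. Put $e=g^1-g^0$ and
$\mathcal R=\norm{z\Delta g^0}_{L^2}$. Since $e=0$ on $S$, Hardy's inequality
gives
\[
 \norm{\nabla e}_{L^2}^2=\int e\,\Delta g^0
 \le\norm{e/z}_{L^2(1<r<3)}\,\mathcal R\lesssim\norm{\nabla e}_{L^2}\,\mathcal R .
\]
Hence $\norm e_{H^1(1<r<6)}\lesssim\mathcal R$. The function $ze$ vanishes on $S$
and satisfies $\Delta(ze)=-z\Delta g^0+2X\cdot\nabla e+3e$. Elliptic regularity
gives $\norm{ze}_{H^2(1<r<5)}\lesssim\mathcal R$, and so
$\norm{\cU[e]}_{L^2(1<r<5)}\lesssim\mathcal R$ by~\eqref{eq:poloidal}.

On the sphere $\{r=3\}$ we have $g^1=e$, so the $L^2$ norm of $g^1$ there is
$O(\mathcal R)$. The components of degree $0$ and $1$ of $g^1$ thus have
coefficients $O(\mathcal R)$. Removing them changes $\cU$ by $O(\mathcal R)$ on
$\{r<5\}$. For $r\ge4$, the expansion in spherical harmonics gives
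$|\nabla^mg|\lesssim\mathcal Rr^{-3-m}$ for $m\le3$. Therefore
\begin{equation}\label{eq:far}
 |\cU[g]|+r|\nabla\cU[g]|\lesssim\mathcal Rr^{-2}\qquad\text{for }r\ge4 .
\end{equation}
This proves the decay at infinity and the first estimate.

For the second estimate, note that $\mathcal R\lesssim\norm{g^0}_{H^2}$. Elliptic
regularity for $e$ gives $\norm g_{H^2(1<r<6)}\lesssim\norm{g^0}_{H^2}$. The
function $\Phi=zg$ vanishes on $S$ and satisfies
$\Delta\Phi=2X\cdot\nabla g+3g$, so
$\norm\Phi_{H^3(1<r<5)}\lesssim\norm{g^0}_{H^2}$. We conclude
with~\eqref{eq:poloidal} and~\eqref{eq:far}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
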